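\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\lcm}{lcm}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Tight Inapproximability of $H$-Packing for 2-Connected Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a fixed graph $H$ on $k$ vertices, $H$-Packing asks for a largest family of vertex-disjoint copies of $H$ in an input graph. Guruswami and Lee proved that, for every 2-connected $H$, the problem is hard to approximate within $\Omega(k/\log^7 k)$ unless $\mathsf{NP}\subseteq\mathsf{BPP}$. We show that the best bound valid for all 2-connected patterns is $\Theta(k/\log k)$.

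First, for every 2-connected $H$, it is NP-hard under deterministic reductions to approximate $H$-Packing within $\Omega(k/\log k)$. Second, the remaining logarithm cannot be removed, even though $k$-Set Packing is hard within $\Omega(k)$. We give a deterministic $O(k/p(k))$-approximation for packing cycles of length $k$, where $p(k)$ is the least positive integer that does not divide $k$. For infinitely many $k$ this ratio is $O(k/\log k)$. The standard linear relaxation of this cycle packing problem has integrality gap $\Theta(k/p(k))$ for every $k$.
\end{abstract}

\section{Introduction}

In \emph{$k$-Set Packing} we are given sets of size $k$ and want as many pairwise disjoint ones as possible. Any maximal solution is a $k$-approximation. For a long time the best hardness factor was $\Omega(k/\log k)$, due to Hazan, Safra and Schwartz~\cite{HSS06}. Lee, Svensson and Thiery~\cite{LST25} removed the logarithm, and the threshold is now known to be $(1/4+o(1))k$ unless $\mathsf{NP}\subseteq\mathsf{BPP}$~\cite{HM26,HMWZC26}.

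A natural special case arises when the sets are the copies of a $k$-vertex pattern $H$ in a graph. Such a set system cannot be prescribed freely, because parts of several copies may combine into a new copy. Guruswami and Lee~\cite{GL15} showed that, when $H$ is 2-connected, this restriction makes the problem easier by at most a polylogarithmic factor. With the linear hardness of $k$-Set Packing in hand, one might expect that it gains only a constant factor. We show that this is false. For 2-connected patterns the gain is at most of order $\log k$, and for certain cycles it has exactly this order.

\subsection{Problems and Our Results}

All graphs are undirected. Fix a graph $H$ with $k$ vertices. Given a graph $G$, the problem \emph{$H$-Packing} asks for a largest family of vertex-disjoint subgraphs of $G$, not necessarily induced, each isomorphic to $H$. When $H$ is the cycle on $k$ vertices we call it \emph{$k$-Cycle Packing}. Running times are for fixed $k$, and constants in asymptotic notation are absolute.

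The main theorem of~\cite{GL15} says that for 2-connected $H$, unless $\mathsf{NP}\subseteq\mathsf{BPP}$, $H$-Packing is hard to approximate within $\Omega(k/\log^7k)$, and the dual problem $H$-Transversal is hard to approximate within any factor below $k-1$. We improve both the factor and the assumption in the packing statement.

\begin{theorem}\label{thm:hard}
There are absolute constants $c>0$ and $k_0$ such that, for every 2-connected graph $H$ with $k\ge k_0$ vertices, it is NP-hard under deterministic reductions to approximate $H$-Packing within a factor of $ck/\ln k$.
\end{theorem}

Our second theorem shows that this is optimal. Let $p(k)$ be the least positive integer that does not divide $k$.

\begin{theorem}\label{thm:alg}
For every $k\ge3$, $k$-Cycle Packing has a deterministic polynomial-time $O(k/p(k))$-approximation algorithm. The guarantee holds with respect to the standard linear relaxation, whose integrality gap is $\Theta(k/p(k))$.
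\end{theorem}

Since $\lcm(1,\dots,n)=\e^{(1+o(1))n}$, we always have $p(k)=O(\log k)$, and $p(k)\ge(1-o(1))\ln k$ when $k=\lcm(1,\dots,n)$.

\begin{corollary}
Assume $\mathsf{P}\ne\mathsf{NP}$. For $k=\lcm(1,\dots,n)$, the best polynomial-time approximation ratio for $k$-Cycle Packing is $\Theta(k/\log k)$. In particular, Theorem~\ref{thm:hard} cannot be improved by more than a constant factor.
\end{corollary}

Such lengths are not rare. For fixed $\epsilon>0$ and large $x$, the interval $[x,x+x^\epsilon]$ contains an integer $k$ with $p(k)=\Omega(\epsilon\log k)$.

Theorem~\ref{thm:hard} is a consequence of the following statement, which says that the bound of~\cite{HSS06} survives on hypergraphs without short cycles.

\begin{theorem}\label{thm:girth}
There are absolute constants $c>0$ and $k_0$ such that, for all fixed $k\ge k_0$ and $g\ge2$, it is NP-hard under deterministic reductions to approximate $k$-Set Packing within $ck/\ln k$ on $k$-uniform hypergraphs of girth greater than $g$.
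\end{theorem}

Most of the paper is spent on Theorem~\ref{thm:alg}. We round a fractional packing by finding an independent set in the conflict graph of its cycles. If this graph has few triangles, a logarithmic factor can be gained over the trivial bound. If it has many, then many cycles cross each other in small clusters. We prove that such clusters contain a new cycle of length exactly $k$, provided that the average distance between crossings along a cycle is at most a small constant times $p(k)$. Divisibility has to enter here: a grid whose edges are subdivided into paths of length $p(k)$ has no $k$-cycle.

\subsection{Related Work and Special Cases}

The closest earlier work is~\cite{GL15}. Its packing reduction starts from Independent Set in bounded-degree graphs, and it raises the girth by replacing vertices with clouds, adding random matchings and deleting short cycles. We use this method of controlling girth, but apply it inside a version of the disperser gadget of~\cite{HSS06}, starting from Label Cover. The linear lower bounds for $k$-Set Packing~\cite{LST25,MZ25,HM26,HMWZC26} use gadgets with many short cycles, and by Theorem~\ref{thm:alg} they cannot be transferred to all 2-connected patterns unless $\mathsf{P}=\mathsf{NP}$. We do not revisit $H$-Transversal, for which the bound of~\cite{GL15} is already within an additive $1$ of the trivial ratio $k$.

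\subsubsection{Cycles}

Packing cycles of unrestricted length is studied in~\cite{KNSVY07,FS11}. For cycles of length exactly $k$, we know of no earlier ratio $o(k)$ for any infinite set of lengths.

Our algorithm builds on several known ideas. The logarithmic gain in graphs with few triangles is due to Ajtai, Koml\'os and Szemer\'edi~\cite{AKS80}, and Lemma~\ref{lem:shearer} is a two-colour variant of Shearer's proof~\cite{She83}. Passing to a weakly expanding subgraph goes back to Koml\'os and Szemer\'edi~\cite{KS96}; the extremal choice that we use for it appears, for example, in~\cite{Tom24}. Correcting the length of a cycle by switching small attached cycles is the adjuster method of Liu and Montgomery~\cite{LM23}; see also~\cite{LyM19,MS22} for cycle lengths modulo an integer. Controlling residues by pigeonholing parallel paths is in the spirit of Thomassen~\cite{Tho88}. The graphs that we meet may be planar grids, so the results on expanders and on graphs of large degree do not apply to them directly. Our integrality gap example is a subdivided form of the crossing-paths example of Garg, Vazirani and Yannakakis~\cite{GVY97}.

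\subsubsection{Cliques}

The threshold does depend on the pattern. Take a $(k-1)$-partite $(k-1)$-uniform hypergraph, add a private vertex to every hyperedge, and turn every enlarged hyperedge into a clique. The original vertices induce a $(k-1)$-partite graph. Hence every $K_k$ contains a private vertex and is an enlarged hyperedge. So $K_k$-Packing is as hard as $(k-1)$-Dimensional Matching, and by~\cite{HM26} its threshold is $(1/4+o(1))k$ unless $\mathsf{NP}\subseteq\mathsf{BPP}$.

\subsection{Open Problems}

We determine the best bound that holds for all 2-connected patterns, but not the threshold of each pattern. For odd $k$, the relaxation of $k$-Cycle Packing has gap $\Theta(k)$, and the approximation threshold remains between $\Omega(k/\log k)$ and $O(k)$. We do not know whether \emph{every} large $k$ admits a 2-connected pattern with an $O(k/\log k)$-approximation, nor whether every 3-connected pattern is hard within $\Omega(k)$. We have not tried to optimize constants, and the one in our algorithm is very large.

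\subsection{Organization}

Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:hard} proves Theorems~\ref{thm:girth} and~\ref{thm:hard}. Section~\ref{sec:alg} derives Theorem~\ref{thm:alg} from a structural statement, Theorem~\ref{thm:structure}, which is proved in Section~\ref{sec:structure}.

\section{Preliminary}\label{sec:prelim}

\noindent{\bf Notation.}
We write $[n]=\{1,\dots,n\}$. For a graph $A$, $|A|$ is its number of vertices. The \emph{length} of a path or cycle is its number of edges. An \emph{$S$--$T$ path} meets $S$ only in its first vertex and $T$ only in its last. Disjoint always means vertex-disjoint. A cycle of length $r\ge2$ in a hypergraph consists of distinct hyperedges $f_1,\dots,f_r$ and distinct vertices $z_1,\dots,z_r$ with $z_i\in f_i\cap f_{i+1}$, indices taken modulo $r$. The girth is the least length of a cycle.

\step{Label Cover.}
An instance consists of a graph with edge set $E$, whose vertices are called variables, a label set $[R]$, and for each edge $e$ a set $\Sigma_e$ of allowed labelings of its two ends. Parallel repetition of the clause--variable game of 3SAT-5 gives the following.

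\begin{theorem}[\cite{ALMSS98,Fei98,Raz98}]\label{thm:lc}
There is an absolute constant $c_0$ such that for every integer $d\ge2$ there is $R\le d^{c_0}$ for which it is NP-hard to distinguish the following two cases, on instances with label set $[R]$, maximum degree at most $R$ and $|\Sigma_e|\le R$ for all $e$.
\begin{itemize}
\item Completeness: some labeling satisfies all edges.
\item Soundness: every labeling satisfies at most $|E|/d$ edges.
\end{itemize}
\end{theorem}

\noindent{\bf Random Walks.}
Consider a symmetric Markov chain on $n$ states with holding probabilities at least $1/2$. Suppose that for every set of at most $n/2$ states, a step from a uniformly random state of the set leaves it with probability at least $\phi$. Then every $t$-step transition probability is within $(1-\phi^2/2)^t$ of $1/n$~\cite{SJ89}.

\step{Short Disjoint Paths.}

\begin{lemma}\label{lem:flow}
Let $b$ be a positive integer. Suppose that a random $S$--$T$ path always has at most $L$ vertices and contains any given vertex with probability at most $1/(2b)$. Then the union of the paths in its support contains $b$ disjoint $S$--$T$ paths with at most $2L$ vertices each.
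\end{lemma}
\begin{proof}
Scaling the distribution by $2b$ gives a flow of value $2b$ that respects unit vertex capacities and has cost at most $2bL$ under unit vertex costs. By integrality of minimum-cost flow, there are $2b$ disjoint $S$--$T$ paths with at most $2bL$ vertices in total. Take the $b$ shortest.
\end{proof}

\section{$H$-Packing and Set Packing of Large Girth}\label{sec:hard}

We first explain why large girth is enough.

\begin{proof}[Proof of Theorem~\ref{thm:hard} from Theorem~\ref{thm:girth}]
Given a $k$-uniform hypergraph of girth greater than $k$, form $G$ by placing one copy of $H$ on each hyperedge. Two hyperedges share at most one vertex, so each edge of $G$ belongs to a unique hyperedge. Suppose that a cycle of $G$ of length at most $k$ uses edges of two different hyperedges. Split it into maximal runs belonging to a single hyperedge. The runs between a closest repetition of a hyperedge, or all runs if there is no repetition, give a hypergraph cycle of length at most $k$. This is impossible.

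Any two edges of a 2-connected graph lie on a common cycle. Hence every copy of $H$ in $G$ lies in a single hyperedge, and has that hyperedge as its vertex set. The two packing problems therefore have the same solutions.
\end{proof}

We now prove Theorem~\ref{thm:girth}. Put $t=\lfloor k/2\rfloor$, and let $d$ be the largest integer with $9d\ln(3\e d^{1+c_0})\le t$. Then $d=\Omega(k/\log k)$. Take an instance from Theorem~\ref{thm:lc} with this $d$ and without isolated variables. Let $E_v$ be the set of edges at a variable $v$. Let $B$ be a constant that is a multiple of $3d$ and is at least $2g(4kR^2)^g$.

\step{Reduction.}
Each variable $v$ owns $t$ \emph{columns}, which are disjoint copies of $E_v\times[B]$. The \emph{gadget} of $v$ specifies, for each of its columns $c$,
\begin{itemize}
\item a permutation $\pi_{c,a}$ of $E_v\times[B]$ for every label $a$, and
\item a permutation $\varrho_{c,e,\tau}$ of $[B]$ for every $e\in E_v$ and $\tau\in\Sigma_e$.
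\end{itemize}
There is a hyperedge $(e,\tau,i)$ for every $e\in E$, $\tau\in\Sigma_e$ and $i\in[B]$. For each end $v$ of $e$ and each column $c$ of $v$, it contains the point
\[
\pi_{c,\tau(v)}\bigl(e,\varrho_{c,e,\tau}(i)\bigr)
\]
of $c$. If $k$ is odd, it also gets a private vertex. We say that it \emph{gives} $v$ the label $\tau(v)$.

Call the gadget of $v$ \emph{good} if the following holds. For every family of hyperedges at $v$ that are pairwise disjoint inside the columns of $v$, there is a label $a$ such that at most $|E_v|B/d$ members give $v$ a label other than $a$.

\begin{claim}
With independent uniformly random permutations, a gadget is good with probability at least $1/2$.
\end{claim}
\begin{proof}
Let $s=|E_v|B/(3d)$. A violating family contains two subfamilies $I_1,I_2$ of size $s$ that give $v$ no common label. Indeed, if some label is given at least $s$ times, separate it from the others. Otherwise collect labels until they account for between $s$ and $2s$ members. There are at most $3dRs$ hyperedges at $v$, so there are at most $(3\e dR)^{2s}$ choices of $(I_1,I_2)$.

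Fix such a pair and a column $c$. Condition on all the permutations $\varrho_{c,e,\tau}$, and on $\pi_{c,a}$ for the labels $a$ given by $I_1$. Unless a collision is already forced, $I_1$ occupies a $1/(3d)$ fraction of the column, and the members of $I_2$ with a given label occupy a uniformly random subset of the appropriate size, independently for different labels. So $I_1\cup I_2$ is pairwise disjoint in $c$ with probability at most $(1-1/(3d))^s$. The columns are independent, and the failure probability is at most
\[
(3\e dR)^{2s}\exp(-ts/(3d))\le(3\e dR)^{-s}\le1/2.\qedhere
\]
\end{proof}

\noindent{\bf Girth Control.}
A \emph{potential cycle} of length $r$, where $2\le r\le g$, is a cyclic sequence of distinct hyperedges $f_1,\dots,f_r$ and columns $c_1,\dots,c_r$ such that $c_i\ne c_{i+1}$ and both $f_i$ and $f_{i+1}$ have a point in $c_i$. It is \emph{realized} if these two points coincide for every $i$. Every cycle of length $r$ gives a realized potential cycle, since a hyperedge has at most one point in a column. There are at most $|E|(kR^2B)^r$ potential cycles of length $r$.

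Fix one, and condition on all the $\pi_{c,a}$. The $2r$ points in question are injective functions of $2r$ distinct entries of the permutations $\varrho_{c,e,\tau}$. Revealing these entries in order, each required coincidence has conditional probability at most $1/(B-2g)\le2/B$.

Now choose each gadget independently and uniformly among the \emph{good} ones. A potential cycle involves at most $r$ gadgets, so it is realized with probability at most $(4/B)^r$. The expected number of realized potential cycles is at most $g(4kR^2)^g|E|\le|E|B/2$.

Each gadget ranges over a set of constant size, goodness can be tested by exhaustive search, and each potential cycle depends on at most $g$ gadgets. The method of conditional expectations therefore finds, in deterministic polynomial time, good gadgets with at most $|E|B/2$ realized potential cycles. Delete one hyperedge from each of them. The resulting hypergraph has girth greater than $g$.

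\step{Completeness.}
Given a labeling that satisfies all edges, take the $|E|B$ hyperedges $(e,\tau,i)$ for which $\tau$ agrees with it. In each column they all use the same permutation $\pi_{c,a}$, on distinct arguments. So they are pairwise disjoint, and at least $|E|B/2$ of them survive the deletion.

\step{Soundness.}
Given a packing, label every variable as in the definition of a good gadget. At most $\sum_v|E_v|B/d=2|E|B/d$ members of the packing disagree with this labeling. The other members belong to satisfied edges, at most $B$ to each. So the packing has size at most $3|E|B/d$.

The gap is $d/6=\Omega(k/\log k)$, which proves Theorem~\ref{thm:girth}.

\section{Approximation Algorithm for $k$-Cycle Packing}\label{sec:alg}

Write $p=p(k)$. The standard relaxation assigns nonnegative weights to the $k$-cycles of $G$, with total weight at most $1$ through each vertex. Let $\nu^*$ be the maximum total weight. Every maximal packing has size at least $\nu^*/k$. For the upper bound in Theorem~\ref{thm:alg} we may therefore assume that $p$, and hence $k$, exceeds a large absolute constant. In this section and the next, put
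\[
m=\frac{\lfloor p/2\rfloor}{128},\qquad \sigma=k^{10^{-8}},\qquad Q=2k,\qquad \Delta=Qk .
\]
Thus $2\le m=O(\log k)$, and $\sigma$ exceeds every constant and every fixed power of $\log k$ that we encounter.

The following theorem is the core of the analysis.

\begin{theorem}\label{thm:structure}
Let $\cC$ be a multiset of $n\ge1$ cycles of length $k$ in $G$, at most $Q$ through any vertex. Let $X\subseteq V(G)$ contain between $1$ and $4m$ vertices of each of them. Let $\Gamma$ be the graph on $\cC$ in which two members are adjacent if they share a vertex outside $X$. Call a subgraph of $\Gamma$ a \emph{cluster} if it has at most $\Delta$ vertices and at least $\Delta^2/\sqrt\sigma$ edges. If $\Gamma$ contains edge-disjoint clusters with at least $n\Delta/m$ edges in total, then $G-X$ contains a cycle of length $k$.
\end{theorem}

We also need to find independent sets in graphs whose triangles are confined to a sparse set of edges. Let the edges of a graph $J$ be coloured blue and red. Give blue edges weight $1$ and red edges weight $m$, and let $w(J)$ be the total weight. Define
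\[
\Phi_x(J)=\alpha|J|-\beta\,w(J),\qquad\text{where}\quad
\alpha=\frac{2\ln x-1}{x},\quad \beta=\frac{2\ln x-2}{x^2}.
\]

\begin{lemma}\label{lem:shearer}
Let $\e^2\le x\le\e^m$. If no triangle of $J$ contains a blue edge, then an independent set of size at least $\Phi_x(J)/6$ can be found in deterministic polynomial time.
\end{lemma}
\begin{proof}
For a vertex $v$, let $d_v$, $r_v$ and $w_v$ be its degree, red degree and weighted degree. Let $\bar w=2w(J)/|J|$. We modify $J$ and $x$ until $J$ is empty, so that $\Phi_x(J)$ drops by at most $6$ for each vertex that we output.

Suppose first that $\bar w<x$. Since
\[
\frac{\partial\Phi_x(J)}{\partial x}=\frac{(3-2\ln x)|J|}{x^2}\Bigl(1-\frac{\bar w}{x}\Bigr),
\]
lowering $x$ to $\max(\bar w,\e^2)$ does not decrease $\Phi_x(J)$. If now $\bar w<x=\e^2$, we finish with the minimum-degree greedy algorithm, which finds an independent set of size at least $|J|/(x+1)\ge\Phi_x(J)/6$.

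So assume $\bar w\ge x$. If $\beta w_v\ge\alpha$ for some $v$, delete $v$; this does not decrease $\Phi_x(J)$. Otherwise $w_v<\alpha/\beta\le3x/2$ for all $v$. Consider outputting a vertex $v$ and deleting it together with its neighbourhood $N(v)$. An edge inside $N(v)$ is red and joins two red neighbours of $v$. Hence the deleted edges have weight at least $\sum_{u\in N(v)}w_u-mr_v^2/2$. For a uniformly random $v$, the expected drop of $\Phi_x$ is at most
\[
\alpha+\mathbb{E}\bigl[d_v(\alpha-\beta w_v)\bigr]+\frac{\beta m}{2}\,\mathbb{E}\bigl[r_v^2\bigr]
\le 1+\frac{3x}{2}(\alpha-\beta x)+\frac{\beta m}{2}\Bigl(\frac{3x}{2m}\Bigr)^2
\le 1+\frac32+\frac94<5 .
\]
Here we used $\alpha-\beta x=1/x$ and $\ln x\le m$. Output a vertex with the least drop and repeat. The slack between $5$ and $6$ absorbs the rounding of logarithms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
List all $k$-cycles, compute $\nu^*$, and find a maximal packing. We may assume $\nu^*>0$. Let $X$ be the vertex set of the packing, so that $G-X$ has no $k$-cycle. If $|X|\ge m\nu^*$, output this packing. Assume $|X|<m\nu^*$.

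\step{Bounded Congestion.}
Find an optimal extreme point of the relaxation with vertex capacities $Q$. Its value is $2k\nu^*$. Its support is no larger than the number of tight vertex constraints, which is at most $k\cdot2k\nu^*/Q=k\nu^*$. Rounding down gives a multiset of at least $k\nu^*$ cycles, at most $Q$ through any vertex. On average they have at most $Q|X|/(k\nu^*)\le2m$ vertices in $X$. Keep those with at most $4m$. This leaves a multiset $\cC$ of $n\ge k\nu^*/2$ cycles, which together with $X$ is as in Theorem~\ref{thm:structure}.

\step{Colouring the Conflicts.}
Let $J$ be the graph on $\cC$ in which intersecting cycles are adjacent. Its maximum degree is at most $\Delta$. Colour red the edges of $J$ that are not in $\Gamma$; there are at most $4mQn\le n\Delta/m$ of them. Then, as long as the neighbourhood of some vertex of $J$ spans at least $\Delta^2/\sqrt\sigma$ uncoloured edges, colour those edges red. Colour the remaining edges blue.

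The second step colours edge-disjoint clusters. By Theorem~\ref{thm:structure}, it colours fewer than $n\Delta/m$ edges. Hence $w(J)\le3n\Delta$. Also, at most $n\Delta^2/\sqrt\sigma$ triangles contain a blue edge.

\step{Sampling.}
Let $x=\min(\e^m,\sigma^{1/4})$, so that $\ln x=\Omega(m)$. Keep each vertex of $J$ independently with probability $q=x/(12\Delta)$. Let $J'$ be the induced subgraph, and let $t'$ count its triangles that contain a blue edge. Since $\beta\le\alpha/x$,
\[
\mathbb{E}\bigl[\Phi_x(J')-\alpha t'\bigr]\ge\alpha qn-3\beta q^2n\Delta-\frac{\alpha q^3n\Delta^2}{\sqrt\sigma}
\ge\alpha qn\Bigl(1-\frac14-\frac1{144}\Bigr)\ge\frac{n\ln x}{24\Delta}.
\]
The random variable is a cubic polynomial in the sampling bits, so conditional expectations find a sample that attains this bound. Delete one vertex from each of the $t'$ triangles, which lowers $\Phi_x$ by at most $\alpha t'$, and apply Lemma~\ref{lem:shearer}. We obtain $\Omega(nm/\Delta)=\Omega(\nu^*p/k)$ disjoint $k$-cycles.

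\step{Integrality Gap.}
It remains to give a gap of $\Omega(k/p)$, now for arbitrary $k$. Let $r=\lfloor k/(3p)\rfloor$; we may assume $r\ge2$. Draw $r$ pairwise crossing chords of a disk with no three concurrent. Put a vertex at each crossing and each end, and subdivide each segment into a path of length $p$. Join the two ends of each chord by a new \emph{outer} path of length $k-rp>k/2$. This gives $r$ cycles of length $k$, at most two through any vertex, so $\nu^*\ge r/2$.

No $k$-cycle lies inside the disk, since $p\nmid k$, and none uses two outer paths. So every $k$-cycle consists of an outer path and a path inside the disk between the ends of its chord. By planarity, any two $k$-cycles intersect. The gap is at least $r/2$.
\end{proof}

\section{Finding a Cycle of Length Exactly $k$}\label{sec:structure}

This section proves Theorem~\ref{thm:structure}. It is used only in the analysis, so its constructions need not be efficient. All paths and cycles below lie in $G-X$. The letter $D$ always denotes an integer with $2\le D<p$. Thus $D$ divides $k$, and $D=O(\log k)$.

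\step{Intuition.}
From the clusters we extract \emph{boxes}, in which any two sets that carry many crossings are joined by many short disjoint paths (Section~\ref{sec:boxes}). We cannot prescribe the ends of these paths, since a box may be planar. Still, they let us splice a new cycle into a given one while controlling the length modulo $D$. Repeating this in smaller and smaller boxes brings the length close to a target (Section~\ref{sec:merge}). To remove the remaining error we need small switches that change the length by exactly $D$, for some $D<p$. They come from two nearby crossings on one cycle of $\cC$ (Section~\ref{sec:kits}). This is the only place where the precise density $1/m$ matters; elsewhere we can afford to lose powers of $\sigma$.

\subsection{Webs and Boxes}\label{sec:boxes}

\begin{definition}
A \emph{web of scale $\ell$} is a multiset of paths, called \emph{strands}, together with a simple graph on the strands, whose edges are called \emph{crossings}. Each crossing has a \emph{location}, which is a vertex common to its two strands. We require that each strand has at most $\ell$ vertices, that each vertex lies on at most $Q$ strands, and that the strands have at most $k^4$ vertices in total, counted with multiplicity.

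A \emph{subweb} is obtained by replacing strands with disjoint subpaths of them, and by deleting strands and crossings. A crossing passes to the two subpaths that contain its location, and disappears if one of these is missing.
\end{definition}

When we say that a web contains or avoids something, we refer to the union of its strands. At most $Q$ crossings of a given strand are located at a given vertex. For a vertex set or subgraph $S$, define
\[
h_{\cW}(S)=\frac1Q\,\max_{P}\ \#\{\text{crossings of $P$ located in $S$}\},
\]
where $P$ ranges over the strands of $\cW$. We omit the subscript when the web is clear. The following facts are immediate and will be used freely.
\begin{itemize}
\item At least $Q\,h(S)$ strands meet $S$.
\item The function $h$ is monotone and subadditive, and $h(S)\le|S|$.
\item If $\cW'$ is a subweb of $\cW$, then $h_{\cW'}\le h_{\cW}$.
\end{itemize}

\begin{definition}
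Let $\rho_j=200^{-j}/\sqrt\sigma$. A nonempty web of scale $\ell$ is a \emph{box of depth $j$} if every strand has at least $\rho_jQ\ell$ crossings, and every set $\mathcal A$ of at most half of the strands is joined to its complement by at least $\rho_jQ\ell|\mathcal A|/(8\ln k)$ crossings.
\end{definition}

Every box in the proof has depth at most $1100$, and so $\rho_j\ge1/\sigma$. We assume this throughout and usually omit the depth. A subweb that is a box is called a \emph{sub-box}.

\begin{lemma}\label{lem:box}
\begin{enumerate}
\item[(a)] A web of scale $\ell$ with $u\ge1$ strands and at least $3\rho_jQ\ell u$ crossings can be turned into a box of scale $\ell$ and depth $j$ by deleting strands and crossings.
\item[(b)] Let $\cB$ be a box of scale $\ell$ and depth $j$, and let $\ell'\in[\ell]$. Every set $Y$ of at most $\ell^2/(\sigma^3\ell')$ vertices is avoided by a sub-box of $\cB$ of scale $\ell'$ and depth $j+1$.
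\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\gamma=1/(4\ln k)$. Choose a nonempty subgraph of the crossing graph, with $v$ strands and $f$ crossings, that maximizes $c=f/v^{1+\gamma}$. Since $u^\gamma\le\e$, we have $f/v\ge c\ge\rho_jQ\ell$. By maximality, deleting one strand leaves at most $c(v-1)v^\gamma$ crossings, so every strand has at least $cv^\gamma=f/v$ crossings. Similarly, the number of crossings leaving a set of $a\le v/2$ strands is at least
\[
c\bigl(v^{1+\gamma}-a^{1+\gamma}-(v-a)^{1+\gamma}\bigr)\ge ca(v^\gamma-a^\gamma)\ge\frac fv\,a\,(1-2^{-\gamma})\ge\frac{\rho_jQ\ell a}{8\ln k}.
\]

(b) If $\cB$ has $u$ strands, then $u\ge Q\ell/\sigma$, and so $|Y|Q\le u\ell/(\sigma^2\ell')$. Deleting $Y$ destroys at most $|Y|Q^2\le uQ\ell/\sigma^2$ crossings, so at least $\rho_jQ\ell u/4$ remain. Cut what is left of the strands into paths with at most $\ell'$ vertices. At most $u+|Y|Q+u\ell/\ell'\le3u\ell/\ell'$ paths are needed. There are then at least $\rho_jQ\ell'/12\ge3\rho_{j+1}Q\ell'$ crossings per path, and (a) applies.
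\end{proof}

\begin{lemma}\label{lem:link}
Let $\cB$ be a box of scale $\ell$ and $b$ a positive integer. If $h(S),h(T)\ge\sigma^4b$, then $\cB$ contains $b$ disjoint $S$--$T$ paths, each with at most $\sigma^4\ell$ vertices.
\end{lemma}
\begin{proof}
Consider the walk on the $u$ strands that follows each incident crossing with probability $1/(2Q\ell)$ and otherwise stays put. It satisfies the assumptions in Section~\ref{sec:prelim} with $\phi=1/(16\sigma\ln k)$. Since $u\le k^4$, after at least $t=\lceil\sigma^3\rceil$ steps all transition probabilities lie in $[1/(2u),3/(2u)]$.

Start at a uniformly random strand that meets $S$, take $2t$ steps, and condition on ending at a strand that meets $T$. Before conditioning, each strand has probability at most $1/(Q\sigma^4b)$ at each time, because the chain is doubly stochastic. At times up to $t$, the conditioning increases this by a factor of at most $3$. The conditioned walk is symmetric in $S$ and $T$ under time reversal, so the same bound holds at later times.

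A given vertex therefore lies on a visited strand with probability at most $3(2t+1)/(\sigma^4b)\le1/(2b)$. The visited strands contain an $S$--$T$ path with at most $(2t+1)\ell$ vertices. Apply Lemma~\ref{lem:flow}.
\end{proof}

\begin{lemma}\label{lem:cycle}
A box of scale $\ell\ge\sigma^{10}$ contains a cycle $Z$ with $|Z|\le2\sigma^4\ell$ and $h(Z)\ge\ell/\sigma^8$.
\end{lemma}
\begin{proof}
Split a strand $P$ into three consecutive parts, each carrying at least $Q\ell/(4\sigma)$ of its crossings. Let $b=\lfloor\ell/\sigma^6\rfloor$, and cut the middle part into at most $2\sigma^6$ subpaths with at most $b$ vertices. One of them, $P'$, has $h(P')\ge\ell/\sigma^8$. Both components of $P-P'$ have $h\ge\ell/(4\sigma)\ge\sigma^4(b+1)$. Lemma~\ref{lem:link} gives $b+1$ disjoint paths between them, and one of these avoids $P'$. Together with a subpath of $P$, it forms a cycle containing $P'$.
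\end{proof}

\subsection{Merging Cycles}\label{sec:merge}

A \emph{piece} is a cycle $Z$ together with a \emph{protected set} $Y_Z$ and a \emph{region} $R_Z\supseteq V(Z)\cup Y_Z$. A family of pieces is \emph{$N$-robust} if every set of at most $N$ vertices is disjoint from the region of some member. If a union of $t$ families is $tN$-robust, then one of the families is $N$-robust.

The next lemma splices almost all of some piece into a given path or cycle. The connecting paths contribute nothing to the length modulo $D$.

\begin{lemma}\label{lem:merge}
Let $\cB$ be a box of scale $\ell$, let $A$ be a path or a cycle, let $Y$ be a vertex set, and let $\cZ$ be an $N$-robust family of pieces. Suppose that, for some $b\ge\sigma^{100}$,
\[
h_\cB(A)\ge b,\qquad |Y|\le b^{1/3},\qquad |V(A)\cup Y|+\sigma^6\ell\le N\le b^{3/2},
\]
and that every piece satisfies $h_\cB(Z)\ge b$, $|Y_Z|\le b^{1/3}$ and $|Z|\le\sigma^5\ell$.

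Then there are a piece $Z$, a graph $A'$ contained in the union of $A$, $\cB$ and the cycles of $\cZ$, and a subpath $E$ of $A'$, called the \emph{ear}, with the following properties. If $A$ is a cycle, so is $A'$; otherwise $A'$ is a path with the same ends as $A$. Moreover:
\begin{enumerate}
\item[(i)] $|A'|\equiv|A|+|Z|\pmod D$, $\ |A|<|A'|\le|A|+\sigma^6\ell$, and $|E|\le\sigma^6\ell$;
\item[(ii)] $E$ contains all but at most $|Z|/b^{1/3}$ vertices of $Z$;
\item[(iii)] $R_Z$ is disjoint from $A'-E$, and both $R_Z$ and $E$ are disjoint from $Y$;
\item[(iv)] $A'$ has the same vertices and edges as $A$ inside $Y$, and the same as $Z$ inside $Y_Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
We build $A_0=A,A_1,\dots$ in at most $D+1$ rounds. Round $i$ reroutes $A_{i-1}$ inside one subpath $I_i$, its \emph{window}, which has at most $b/\sigma^5$ vertices. It adds at most $2\sigma^5\ell$ vertices. Put $Y_i=Y\cup V(I_1)\cup\dots\cup V(I_{i-1})$.

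\step{Finding a Ladder.}
In round $i$, choose a piece $Z$ whose region avoids $V(A_{i-1})\cup Y_i$. This is possible because that set has at most $|V(A)\cup Y|+2D\sigma^5\ell\le N$ vertices. We have $h(A_{i-1})\ge b-Db/\sigma^5\ge b/2$. Lemma~\ref{lem:link} gives $\lfloor b/(2\sigma^4)\rfloor$ disjoint $A_{i-1}$--$Z$ paths, which we call \emph{rungs}. Discard those that meet $Y_i\cup Y_Z$. At least $b/\sigma^5$ remain.

Each earlier window will leave $2D+1$ subpaths on $A_{i-1}$, so $A_{i-1}-Y_i$ has at most $|Y|+D(2D+1)+1$ components. As $|A_{i-1}|\le b^{3/2}$, we can partition $A_{i-1}-Y_i$ into at most $\sigma^6b^{1/2}$ subpaths with at most $b/\sigma^5$ vertices each. Partition $Z-Y_Z$ into at most $4b^{1/3}$ subpaths with at most $|Z|/b^{1/3}$ vertices each.

Classify the rungs by the two subpaths that contain their ends, by the positions of the ends in these subpaths modulo $D$, and by their own length modulo $D$. There are at most $\sigma^7b^{5/6}$ classes, so some class has at least $b^{1/6}/\sigma^{12}\ge(4D)^2$ rungs. Let $I_i\subseteq A_{i-1}$ and $I'_i\subseteq Z$ be its two subpaths, and let $\lambda_i$ be the common length of its rungs modulo $D$. By the Erd\H{o}s--Szekeres theorem, the class contains rungs $U_1,\dots,U_{4D}$ whose ends occur in this order along both $I_i$ and $I_i'$, for suitable orientations of the two subpaths.

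\step{A New Residue.}
Suppose that $\lambda_i\notin\{\lambda_1,\dots,\lambda_{i-1}\}$. For each $a\in[2D]$, replace the part of $I_i$ between $U_{2a-1}$ and $U_{2a}$ by the \emph{detour} that consists of these two rungs and the part of $I'_i$ between them. The $2D$ detours are disjoint, and each changes the length by $2\lambda_i$ modulo $D$. So the resulting $A_i$ has $|A_i|\equiv|A_{i-1}|\pmod D$. We go on to the next round.

\step{A Repeated Residue.}
By round $D+1$ we have $\lambda_i=\lambda_j$ for some $j<i$. Let $E$ consist of $U_1$, $U_2$ and the arc of $Z$ between them that is not contained in $I'_i$. Replace the part of $I_i$ between $U_1$ and $U_2$ by $E$. This changes the length by $|Z|+2\lambda_i$ modulo $D$.

The windows $I_{j+1},\dots,I_i$ avoid $I_j$, which contains the ends of the $2D$ detours of round $j$. So each of these at most $D$ windows meets at most one of those detours, and some detour of round $j$ is untouched. Undo it, by restoring the part of $I_j$ that it replaced. The interior of that part is unused, since all later rungs and pieces avoid $I_j$. This changes the length by $-2\lambda_j$ modulo $D$. Call the result $A'$.

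The congruence and the upper bounds in (i) follow. Only vertices in windows were lost from $A$, and $|Z|\ge h(Z)\ge b$, so $|A'|\ge|A|-(D+1)b/\sigma^5+|Z|/2>|A|$. Property (ii) follows from the size of $I'_i$. Property (iii) holds because $A'-E$ lies in $V(A_{i-1})\cup Y_i$, and rungs and regions avoid $Y$. For (iv), note in addition that the windows avoid $Y$, and that $U_1$, $U_2$ and $I'_i$ avoid $Y_Z$.
\end{proof}

\begin{lemma}\label{lem:zero}
A box of scale $\ell\ge\sigma^{120}$ contains a cycle $Z$ whose length is divisible by $D$, with $|Z|\le\sigma^7\ell$ and $h(Z)\ge\ell/\sigma^{20}$.
\end{lemma}
\begin{proof}
Let $\ell'=\lfloor\ell/\sigma^{11}\rfloor$. Consider the cycles $Z$ in the box with $|Z|\le2\sigma^4\ell'$ and $h(Z)\ge\ell'/\sigma^8$, as pieces with $Y_Z=\emptyset$ and $R_Z=V(Z)$. By Lemmas~\ref{lem:box}(b) and~\ref{lem:cycle}, they form a $\sigma^8\ell$-robust family. Hence those of some fixed length modulo $D$ form a $\sigma^7\ell$-robust family.

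Start with one of these and apply Lemma~\ref{lem:merge} $D-1$ times, with $Y=\emptyset$, $N=\sigma^7\ell$ and $b=\ell/\sigma^{20}$. By (ii), after each application the cycle has $h\ge\ell'/\sigma^8-2\sigma^4\ell'/b^{1/3}\ge b$. By (i), it always has at most $D\sigma^6\ell$ vertices, and its final length is divisible by $D$.
\end{proof}

Let $\cB$ be a box of scale $\ell$, and let $\ell'$ be an integer with $\sigma^{120}\le\ell'\le\ell$. A \emph{standard piece of scale $\ell'$} is a cycle $Z$ given by Lemma~\ref{lem:zero} in a sub-box $\cB'$ of $\cB$ of scale $\ell'$, with $Y_Z=\emptyset$ and with the vertex set of $\cB'$ as its region. By Lemma~\ref{lem:box}(b), these pieces form an $\ell^2/(\sigma^3\ell')$-robust family. When Lemma~\ref{lem:merge} merges one of them, the length does not change modulo $D$, and by (ii) the ear satisfies
\begin{equation}\label{eq:ear}
h_{\cB'}(E)\ge\ell'/\sigma^{20}-\sigma^7\ell'/b^{1/3}\ge\ell'/\sigma^{21}.
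\end{equation}
By (iii), the rest of $A'$ avoids $\cB'$. We can therefore go on to lengthen the ear inside $\cB'$, in smaller steps. Put $\kappa=k^{1/1000}=\sigma^{10^5}$.

\begin{lemma}\label{lem:stretch}
Let $\cB$ be a box of scale $\ell\le k$, let $A$ be a path with $h_\cB(A)\ge\ell/\sigma^{21}$, and let $|A|+2\sigma^6\ell\le L\le\kappa\ell$. Then the union of $A$ and $\cB$ contains a path $A^*$ with the same ends as $A$ such that $|A^*|\equiv|A|\pmod D$ and $L-\kappa^{14}\le|A^*|\le L$.
\end{lemma}
\begin{proof}
We prove by induction on $\ell$ a more general statement. For an integer $j\ge0$, we assume $\ell\le k/\kappa^j$ and allow $L\le r\ell$, where $r=\kappa\sigma^{10j}$. Necessarily $j\le1000$, so $r\le\kappa^2$.

If $\ell<\kappa^{12}$, then $L\le\kappa^{14}$ and we take $A^*=A$. Otherwise put
\[
\ell'=\lfloor\ell/(\sigma^3r)\rfloor,\qquad b=\ell'/\sigma^{21},\qquad N=r\ell .
\]
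Then $b\ge\ell/\kappa^{2.1}$, so $b\ge\sigma^{100}$ and $b^{3/2}\ge\kappa^2\ell\ge N$. The standard pieces of scale $\ell'$ are $N$-robust. As long as $L-|A|\ge2\sigma^6\ell$, apply Lemma~\ref{lem:merge} with $Y=\emptyset$ and replace $A$ by $A'$. By~\eqref{eq:ear}, the condition $h_\cB(A)\ge b$ is maintained. By (i), the process stops after at least one step, with $\sigma^6\ell\le L-|A|<2\sigma^6\ell$.

Let $E$ and $\cB'$ be the ear and the sub-box of the last step, and put $L'=|E|+L-|A|$. Then $\ell'\le k/\kappa^{j+1}$ and
\[
|E|+2\sigma^6\ell'\le L'\le3\sigma^6\ell\le\sigma^{10}r\ell' .
\]
By~\eqref{eq:ear}, the induction hypothesis applies to $\cB'$, $E$, $L'$ and $j+1$. Replace $E$ by the resulting path. Since $A-E$ avoids $\cB'$, this gives the required path. The recursion increases the depth of the boxes by at most $1002$.
\end{proof}

\subsection{Changing the Length by a Divisor of $k$}\label{sec:kits}

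We now use the hypotheses of Theorem~\ref{thm:structure}. Let $M\ge n\Delta/m$ be the number of edges in the given clusters. For each of these edges, fix a common vertex of its two cycles outside $X$ as its location. Put
\[
\ell_0=\lceil\sigma^{40}\rceil,\qquad \ell_1=\lceil k^{0.68}\rceil,\qquad \ell_2=\lceil k^{0.7}\rceil,\qquad \ell_3=\lceil k/\sigma^7\rceil .
\]
Deleting $X$ breaks each member of $\cC$ into at most $4m$ paths. Cut these into \emph{$3$-strands} of $\ell_3$ vertices, allowing one shorter remainder per path. In the same way, for $i=2,1,0$, cut each $(i+1)$-strand into \emph{$i$-strands} of $\ell_i$ vertices. Each member of $\cC$ has at most $2k/\ell_i$ $i$-strands. These cuts are the same for all clusters.

\step{Peeling.}
The $3$-strands of the cycles in a cluster form a web, whose crossings are the edges of the cluster. Repeatedly use Lemma~\ref{lem:box}(a) to extract a box of scale $\ell_3$ and depth $1$, and delete its crossings but not its strands. We call these boxes of \emph{level $3$}. Fewer than $3\rho_1Q\ell_3\cdot2\Delta k/\ell_3=6\rho_1\Delta^2$ crossings are left over, which is at most $3\%$ of the cluster.

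Similarly, given a box of level $i+1$ and depth $j$, we pass to the subweb of its $i$-strands and extract boxes of \emph{level $i$}, of scale $\ell_i$ and depth $j+1$. If the given box has $u$ strands, then it has at least $\rho_jQ\ell_{i+1}u/2$ crossings, and fewer than $6\rho_{j+1}Q\ell_{i+1}u$ are left over. This is at most $6\%$. The bound on the leftover remains valid if some strands and crossings are discarded beforehand.

We fix the boxes of levels $3$ and $2$ once and for all. Boxes of the same level may share strands, but they share no crossings.

\begin{definition}
A \emph{bead} on a cycle $A$ is a cycle $C$ such that $A\cap C$ is a path with at least one edge. \emph{Switching} the bead replaces this path in $A$ by the other arc of $C$. The resulting change in $|A|$, which may have either sign, is the \emph{shift} of the bead.

A \emph{kit} of a level-$2$ box $\cB$ consists of nine cycles $Z_1,\dots,Z_9$, not necessarily disjoint, and a bead $C_i$ on each $Z_i$, such that
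\[
|C_i|\le\sigma^{46},\qquad |Z_i|\le\sigma^5\ell_1,\qquad h_\cB(Z_i)\ge\ell_1/\sigma^9,
\]
and the sum $D$ of the nine shifts satisfies $2\le D<p$.
\end{definition}

\begin{lemma}\label{lem:kit}
Every set $Y$ of at most $M/(4Q^2\ell_1)$ vertices is avoided by a kit of some level-$2$ box.
\end{lemma}
\begin{proof}
Discard the $1$-strands that meet $Y$. There are at most $|Y|Q$ of them, each with at most $Q\ell_1$ crossings in total, so at most $M/4$ crossings are lost. Now peel boxes of levels $1$ and $0$. All of them avoid $Y$, and the level-$0$ boxes contain at least $(1-0.25-4\cdot0.06)M\ge M/2$ crossings. There are at most $2nk/\ell_0$ $0$-strands. So some $0$-strand $P$ has at least $Q\ell_0/(2m)$ crossings in level-$0$ boxes. These crossings may be spread over many boxes, and we have to use all of them together.

\step{A Short Path with Many Crossings.}
Orient $P$ from left to right. Let $s_0,s_1,s_2$ be $\lceil\sigma^{10}\rceil,\lceil\sigma^{20}\rceil,\lceil\sigma^{30}\rceil$. Consider a crossing of $P$ in a level-$0$ box $\cB$, located at $v$. Its three \emph{intervals} are the subpath of $s_0$ vertices ending at $v$ and the subpaths of $s_1$ and $s_2$ vertices starting at $v$, truncated at the ends of $P$. Call the crossing \emph{good} if, for $i=0,1,2$, its interval of nominal size $s_i$ carries at least $Qs_i/\sigma^2$ crossings of $P$ in $\cB$.

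Fix $\cB$ and $i$, and cut $P$ into $\lceil\ell_0/s_i\rceil$ parts with at most $s_i$ vertices. In each part, all crossings that fail condition $i$ lie in the interval of a single failing crossing, namely the leftmost or the rightmost one. So at most $2Q\ell_0/\sigma^2$ crossings in $\cB$ fail condition $i$. Since $P$ has at least $Q\ell_0/\sigma$ crossings in $\cB$, at least half of them are good.

Thus $P$ has at least $Q\ell_0/(4m)$ good crossings. Cut $P$ into at most $\ell_0/(64m)$ subpaths with at most $128m\le p/2$ vertices. One of them, $P_0$, carries at least $16Q$ good crossings. Call a level-$0$ box \emph{relevant} if it contains one of these. There are at most $\sigma$ relevant boxes, since $P$ has at least $Q\ell_0/\sigma$ crossings in each and at most $Q\ell_0$ in total.

\step{A 2-Connected Hub.}
Let $\widehat P$ consist of $P_0$ and the at most $s_0$ vertices immediately to its left. Let $I$ consist of the $s_1$ vertices immediately to the right of $P_0$, and let $I^+$ be the rest of $P$ to the right of $I$. Fix a relevant box $\cB$. By goodness, $\widehat P$, $I$ and $I^+$ carry at least $\sigma^8Q$, $3\sigma^{17}Q$ and $\sigma^{17}Q$ crossings of $P$ in $\cB$, respectively. Split $I$ into a left part $I'_\cB$ and a right part $I''_\cB$, each with $h_\cB\ge\sigma^{17}$. Lemma~\ref{lem:link} gives $\lceil\sigma^{12}\rceil$ disjoint $I'_\cB$--$I^+$ paths in $\cB$. Choose two of them that avoid $\widehat P$.

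Let $G_1$ be the union of the subpath of $P$ on $I\cup I^+$ and the chosen paths for all relevant boxes. Let $O$ be the block of $G_1$ that contains the edge of $P$ between $I$ and $I^+$. For $v\in I''_\cB$, one of the two paths chosen for $\cB$ avoids $v$. Hence the two neighbours of $v$ on $P$ are connected in $G_1-v$, and the two edges of $P$ at $v$ lie on a common cycle of $G_1$. It follows that $O$ is 2-connected and contains $I''_\cB$. So $O$ is disjoint from $\widehat P$, and for every relevant $\cB$,
\begin{equation}\label{eq:hub}
h_\cB(O)\ge\sigma^{17},\qquad h_\cB(\widehat P)\ge\sigma^8 .
\end{equation}

\step{Three Cycles.}
Choose a uniformly random good crossing of $P$ located in $P_0$. Let $\cB$ be its box and $P'$ its other strand. Since $h_\cB(P')\ge\ell_0/\sigma$, Lemma~\ref{lem:link} gives $16$ disjoint $P'$--$O$ paths in $\cB$. Choose one of them uniformly. Its union with $P'$ contains a $P_0$--$O$ path with at most $2\sigma^4\ell_0$ vertices. Different crossings give different strands $P'$, and each vertex lies on at most $Q$ $0$-strands. So each vertex is used with probability at most $1/16+1/16$. By Lemma~\ref{lem:flow}, there are four disjoint $P_0$--$O$ paths with at most $4\sigma^4\ell_0$ vertices each. Let $G_2$ be their union with $\widehat P$ and $O$. Then $|G_2|\le\ell_0+2\sigma^5\ell_0+16\sigma^4\ell_0\le\sigma^{46}$.

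Let the four paths start at $x_1,\dots,x_4$, in this order along $P_0$, and end at $o_1,\dots,o_4$. Since $O$ is 2-connected, it contains two disjoint $\{o_1,o_2\}$--$\{o_3,o_4\}$ paths. Extend them by the four paths and by the subpaths $x_1\cdots x_2$ and $x_3\cdots x_4$ of $P_0$. We obtain two paths $L_1,L_2$ from $x_2$ to $x_3$, which are internally disjoint from each other and from the subpath $L_0=x_2\cdots x_3$ of $P_0$. The cycles $C^1=L_0\cup L_1$, $C^2=L_0\cup L_2$ and $C^3=L_1\cup L_2$ satisfy
\begin{equation}\label{eq:theta}
|C^1|+|C^2|-|C^3|=D,
\end{equation}
where $D$ is twice the length of $L_0$. As $|P_0|\le p/2$, we have $2\le D<p$. Each of the three cycles meets $\widehat P$ and has at least two vertices in $O$.

\step{Nine Beads.}
Fix a relevant box. Let $\cB_1$ be the level-$1$ box from which it was peeled, and let $\cB_2$ be the level-$2$ box from which $\cB_1$ was peeled. By Lemma~\ref{lem:box}(b) with $\ell'=\ell_1$ and Lemma~\ref{lem:cycle}, $\cB_1$ contains a cycle $Z$ disjoint from $G_2$, with $|Z|\le2\sigma^4\ell_1$ and $h_{\cB_1}(Z)\ge\ell_1/\sigma^8$. By~\eqref{eq:hub} and Lemma~\ref{lem:link}, $\cB_1$ contains three disjoint $O$--$Z$ paths, and also three disjoint $\widehat P$--$Z$ paths. Let $G_3$ be the union of these six paths with $G_2$ and $Z$. It avoids $Y$, and $|G_3|\le\sigma^5\ell_1$.

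Let $C\in\{C^1,C^2,C^3\}$. We claim that no set $W$ of at most two vertices separates $C$ from $Z$ in $G_3$. If $W$ has at most one vertex in $O$, then $O-W$ is connected and meets $C$, and one of the three $O$--$Z$ paths avoids $W$. Otherwise $W\subseteq V(O)$. Then $\widehat P$ avoids $W$ and meets $C$, and one of the three $\widehat P$--$Z$ paths avoids $W$. This proves the claim. By Menger's theorem, $G_3$ contains three disjoint $C$--$Z$ paths.

Their ends divide $C$ into arcs of lengths $\gamma_1,\gamma_2,\gamma_3$. For each $i$, take the $i$th arc, the two paths at its ends, and whichever arc of $Z$ between those two paths has the larger value of $h_{\cB_2}$. This is a cycle with $h_{\cB_2}\ge\ell_1/(2\sigma^8)$, on which $C$ is a bead of shift $|C|-2\gamma_i$. The three shifts sum to $|C|$. If we use the complementary arcs of $C$ instead, they sum to $-|C|$. Make the first choice for $C^1$ and $C^2$, and the second for $C^3$. By~\eqref{eq:theta}, the nine cycles form a kit of $\cB_2$.
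\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure}}

\noindent{\bf A Robust Supply of Kits.}
Let $N_0=\ell_2^2/(\sigma^3\ell_1)$. Each level-$2$ box has at least $(Q\ell_2)^2/(2\sigma^2)$ crossings, so there are at most $2\sigma^2M/(Q\ell_2)^2$ such boxes. Suppose that each of them had a set of at most $N_0$ vertices meeting all of its kits. The union of these sets would have at most $2M/(\sigma Q^2\ell_1)$ vertices, contrary to Lemma~\ref{lem:kit}. Hence there is a level-$2$ box $\cB_2$ such that every set of at most $N_0$ vertices is avoided by one of its kits.

The \emph{type} of a kit records its nine shifts, which determine $D$, and the nine residues $|Z_i|\bmod D$. There are at most $(3\sigma^{46}p)^9\le\sigma^{430}$ types. Put $N=k^{0.719}$, so that $N_0\ge\sigma^{430}N$. Then there is one type such that every set of at most $N$ vertices is avoided by a kit of $\cB_2$ of that type. Fix this type and its value of $D$.

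For $i\in[9]$, let $\cZ_i$ be the family of the cycles $Z_i$ in kits of this type. We view them as pieces, with protected set $V(C_i)$ and region $V(Z_i)\cup V(C_i)$. Each family $\cZ_i$ is $N$-robust.

\step{Collecting Beads.}
Let $t$ be the least multiple of $D$ that is at least $\kappa^{14}$, and let $b=\ell_1/\sigma^{10}$. Start with a member $A$ of $\cZ_1$. Apply Lemma~\ref{lem:merge} repeatedly in $\cB_2$, until $t$ pieces from each family have been used, counting the initial one. Each time, let $Y$ be the vertex set of the beads collected so far. The hypotheses hold throughout, because
\[
|Y|\le9t\sigma^{46}\le k^{0.015},\qquad |A|\le9t\sigma^6\ell_2\le k^{0.715},\qquad b^{3/2}\ge k^{1.02}/\sigma^{15}\ge k,
\]
and because (ii) gives $h_{\cB_2}(A)\ge\ell_1/\sigma^9-\sigma^5\ell_1/b^{1/3}\ge b$ after each step.

By (iii) and (iv), the final cycle $A$ carries $9t$ pairwise disjoint beads, $t$ from each family. Let $Y$ be their vertex set. The members of each family have the same length modulo $D$, and $D\mid t$. So by (i), $D$ divides $|A|$.

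\step{Approaching the Target.}
Let $\cB_3$ be the level-$3$ box from which $\cB_2$ was peeled, and let $\ell'=\lceil k/\kappa\rceil$. The standard pieces of scale $\ell'$ in $\cB_3$ are $k$-robust, since $\ell_3^2/(\sigma^3\ell')\ge k$. Apply Lemma~\ref{lem:merge} once in $\cB_3$, with these pieces, with the same $b$ and $Y$, and with $N=k$. We get a cycle $A'$ that carries the same beads, with $D\mid|A'|$ and $|A'|\le k^{0.715}+\sigma^6\ell_3\le k/2$. Its ear $E$ satisfies~\eqref{eq:ear} in a sub-box $\cB'$ of scale $\ell'$ that avoids $Y$ and $A'-E$.

Put $L=|E|+k-|A'|$. Then $|E|+2\sigma^6\ell'\le L\le k\le\kappa\ell'$. Apply Lemma~\ref{lem:stretch} to $\cB'$, $E$ and $L$, and replace $E$ by the resulting path. This gives a cycle $A^*$ with
\[
D\mid|A^*|\qquad\text{and}\qquad k-\kappa^{14}\le|A^*|\le k .
\]
It still carries all the beads, since $E$ and $\cB'$ avoid $Y$.

\step{Hitting the Target.}
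Since $D<p$, $D$ divides $k$. Hence $k-|A^*|=jD$ for an integer $j$ with $0\le j\le t$. Switch $j$ beads from each of the nine families. This increases the length by exactly $jD$, and produces a cycle of length $k$ in $G-X$. \qed

\end{document}
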